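# Jointly modeling multiple endpoints without a parametric measurement model: a common latent cause improves power but not efficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

Secondary endpoints can sharpen the estimated treatment effect on a primary endpoint when all endpoints follow a linear or probit one-factor model. We ask whether this gain survives if we keep the scientific assumption, that treatment acts through one latent variable, and drop the parametric measurement equations. We show that for bounded endpoints, including continuous ones, the resulting model has no equality constraints. Every smooth distribution close to a smooth monotone one-factor distribution is itself exactly a smooth monotone one-factor distribution, with the same Gaussian latent variable. Consequently, the difference in sample means is the minimum variance unbiased estimator at every nonzero latent effect $\gamma$, and no estimator improves on its worst-case relative risk by more than $O\{n^{-1/2}+(n\gamma^2)^{-1}\}$. The difference in means also attains the efficiency bound when the endpoints are exactly Gaussian. Testing behaves differently. A permutation test for the primary effect has exact level under every monotone measurement model and attains the local power envelope of the parametric model.

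## 1 Introduction

Randomized controlled trials are often too small to estimate the effect on the endpoint that matters most. Wolf, Koopmeiners and Vock (2025) proposed borrowing information from secondary endpoints through a one-factor structural equation model (SEM). In a trial of very low nicotine content cigarettes, two biomarkers reduced the standard error of the effect on abstinence by 27%. The method has since been extended to baseline covariates and other link functions (Wolf et al., 2026).

The SEM combines two kinds of assumptions. The first is scientific: treatment shifts one latent state, and the endpoints are separate noisy measurements of that state. The second is a modeling convenience: each measurement is linear and Gaussian, or probit. Investigators may have good grounds for the first and seldom have any for the second. It therefore matters which assumption produces the gain.

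A count of unknowns suggests that the scientific assumption should suffice. With $P$ continuous endpoints, the observed distribution is a function of $P$ variables, while the model has only $P$ functions of two variables. For $P\ge3$ one expects many equality constraints, which would generalize Spearman's tetrads and could be used to gain efficiency.

We prove that there are none. For bounded endpoints, the set of smooth monotone one-factor distributions is open (Theorem 2.1). It contains every sufficiently small direct treatment effect and every sufficiently weak second factor. Exactly Gaussian data do force the SEM's constraints (Theorem 2.2), but only through their extreme tails. In neither setting can the secondary endpoints lower the efficiency bound (Theorem 2.3). The gain in power, however, can be kept in full (Theorem 2.4).

Earlier work describes several parts of this picture. Conditional independence given an unrestricted latent variable has no content (Suppes and Zanotti, 1981). Adding monotonicity yields inequality constraints (Holland and Rosenbaum, 1986), and the monotone model has been characterized for infinitely many endpoints (Junker and Ellis, 1997). Linearity yields the proportionality constraints tested by VanderWeele and Vansteelandt (2022) and underlies the estimators of Fu and Green (2025). Work on nonparametric identification adds completeness conditions (Hu and Schennach, 2008), which we do not impose. Recently, Cui and Xu (2026) showed that, in a class of parametric measurement models, a flexible latent distribution can absorb changes in the loadings and weak additional factors. We hold the latent distribution fixed and absorb an infinite-dimensional neighborhood of observed distributions. To our knowledge, it was not known whether the smooth monotone model for finitely many continuous endpoints has equality constraints.

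Section 2 defines the model and states our results. Section 3 considers their meaning for the tobacco trial, and Section 4 concludes with a discussion. Proofs are in the appendices.

## 2 Joint Modeling with Nonparametric Measurement

### 2.1 Notation and Preliminaries

A trial has $n_a=n\pi_a$ independent participants in arm $a\in\{0,1\}$. The proportions $\pi_a$ are bounded away from zero, and they converge in asymptotic statements. Participant $i$ has arm $A_i$ and endpoints $Y_i=(Y_{i,1},\ldots,Y_{i,P})$, none of which is degenerate. We drop $i$ when convenient. The estimand is
$$\tau_1=E(Y_1\mid A=1)-E(Y_1\mid A=0).$$
The difference in sample means, $\hat\tau_{\rm Sat}$, has variance $V/n$, where $V=\sum_a{\rm Var}(Y_1\mid A=a)/\pi_a$.

We call an endpoint *bounded* if its sample space $\mathcal Y_j$ is an ordered disjoint union of finitely many *pieces*, each a point or a compact interval. This covers binary, ordinal and bounded continuous endpoints. It also covers censored endpoints, with each censoring limit treated as a separate point. Densities are taken with respect to $\mu_j$, which is counting measure on the points and length on the intervals. Write $\mathcal Y=\prod_j\mathcal Y_j$ and $\mu=\bigotimes_j\mu_j$. Smooth means $C^\infty$ on every piece, and $\|\cdot\|_{C^k}$ is the supremum of all derivatives of order at most $k$.

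### 2.2 Nonparametric One-Factor Model

We retain the latent equation of Wolf et al. (2025) and leave the measurement equations unspecified:
$$\eta\mid A\sim N(\gamma A,1),\qquad Y\mid\eta,A\ \sim\ \prod_{j=1}^Pp_j(y_j\mid\eta).\tag{1}$$
We call $p=(p_1,\ldots,p_P)$ the *measurement model*. With $\phi$ the standard normal density, the endpoint density in arm $a$ is
$$Q_a(y)=\int\prod_jp_j(y_j\mid t)\,\phi(t-\gamma a)\,dt .$$

We say that $p$ is *smooth monotone* if two conditions hold for every $j$.

1. The density $p_j(y\mid t)$ is positive and smooth in $(y,t)$. Its $y$-derivatives of each order, including zero, grow at most exponentially in $t$.
2. For each $t$, the score $\partial_t\log p_j(y\mid t)$ has a positive $y$-derivative on every interval piece. Its maximum on a piece is below its minimum on the next piece.

The second condition is a strict monotone likelihood ratio.

The SEM takes $Y_j\mid\eta\sim N(\nu_j+\lambda_j\eta,\theta_j)$, possibly thresholded to give a binary or ordinal endpoint. We take $\theta_j>0$ and orient the endpoints so that $\lambda_j>0$. The SEM is then smooth monotone, with $\mathcal Y_j=\mathbb R$ as a single piece for a Gaussian endpoint. It remains so after censoring.

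Our negative results need only very small departures from a given $p$. Let $J=[0,2]$. For $k\ge2$ and $\varepsilon>0$, let $\mathcal N=\mathcal N_{k,\varepsilon}(p)$ be the set of smooth monotone $p'$ such that
$$p'_j(\cdot\mid t)=p_j(\cdot\mid t)\ \text{ for } t\notin J,\qquad \max_j\|p'_j-p_j\|_{C^k}\le\varepsilon .$$

### 2.3 Constraints on the Observed Distribution

Our main result is that every small smooth change in the observed distribution is produced exactly by a small change in the measurement model.

**Theorem 2.1 (Openness of the One-Factor Model).** *Suppose all endpoints are bounded and $p$ is smooth monotone. Fix $k\ge2$, $\varepsilon>0$ and $\Gamma>0$. There are an integer $m_0=m_0(P,k)$ and a number $\delta>0$ with the following property. If $|\gamma|\le\Gamma$, and $F_0,F_1$ are smooth functions on $\mathcal Y$ with $\int F_a\,d\mu=0$ and $\|F_a\|_{C^{m_0}}\le\delta$, then some $p'\in\mathcal N_{k,\varepsilon}(p)$ generates, with the same $\gamma$, the densities*
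$$Q'_0=Q_0+F_0,\qquad Q'_1=Q_1+F_0+\gamma F_1 .$$
*In particular, for each $\gamma\ne0$, the pairs $(Q_0,Q_1)$ generated by smooth monotone measurement models form an open subset of all pairs of smooth densities in the $C^\infty$ topology.*

Taking $\gamma=0$ gives the corresponding statement for one population, so the result applies to factor analysis without any treatment.

The proof adds small, rapid oscillations in $t$ to several of the $p_j$. They are chosen so that their full product has a nonzero average, while every partial product nearly integrates to zero against smooth functions. One such block of oscillations creates one interaction term in the observed density. Infinitely many blocks fit on disjoint intervals of the latent scale, and a fixed point argument removes the remaining error.

As an example, take a Gaussian SEM with $\gamma\neq0$ and censor each endpoint to a compact interval, however wide. The censored density depends smoothly on the means and covariance. Hence every Gaussian model $N(\nu+\beta a,\Sigma)$ with sufficiently close parameters is, after censoring, exactly a smooth monotone one-factor model. The tetrads of $\Sigma$ need not vanish, and $\beta$ need not be proportional to the loadings.

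Without censoring the conclusion is the opposite.

**Theorem 2.2 (Rigidity of Gaussian Endpoints).** *Let $P\ge3$ and $Y\mid A=a\sim N(\nu+\beta a,\Sigma)$, where $\Sigma$ is positive definite with no zero entries. Suppose (1) holds and each $E(Y_j\mid\eta=t)$ is monotone in $t$. Then $\Sigma={\rm diag}(\theta)+\lambda\lambda^T$ with all $\theta_j\ge0$, and $\beta$ is proportional to $\lambda$.*

The proof conditions on extreme values of two endpoints. If a tetrad were nonzero, these values would push two other monotone functions of $\eta$ in opposite directions. Thus the SEM's constraints do follow from a monotone common cause when the data are exactly Gaussian. By Theorem 2.1, this implication fails if normality is known only on a bounded region.

### 2.4 Estimation of the Treatment Effect

The next result holds even if the analyst knows $\gamma$, knows the latent distribution, and knows $p$ to within $\varepsilon$ in $C^k$.

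**Theorem 2.3 (No Efficiency Gain).** *Fix $k\ge2$, $\varepsilon>0$ and $\gamma\neq0$.*

*(a) Suppose all endpoints are bounded, $p$ is smooth monotone and $|\gamma|\le\Gamma$. Every estimator that is unbiased for $\tau_1$ on $\mathcal N$ has variance at least $V/n$ at $p$. Moreover, every estimator $\hat\tau$ satisfies*
$$\sup_{p'\in\mathcal N}\frac{E_{p'}\{\hat\tau-\tau_1(p')\}^2}{{\rm Var}_{p'}(\hat\tau_{\rm Sat})}\ \ge\ 1-\frac{C}{\sqrt n}-\frac{C}{n\gamma^2},$$
*where $C$ does not depend on $n$, $\gamma$ or $\hat\tau$.*

*(b) Suppose $p$ is an SEM with any mixture of Gaussian, binary and ordinal endpoints. The semiparametric efficiency bound for $\tau_1$ at $p$ in the model $\mathcal N$ is $V$. That is, no regular estimator has asymptotic variance below $V$, and no estimator has local asymptotic minimax mean squared error below $V$ on the $\sqrt n$ scale.*

For (a), Theorem 2.1 places the least favorable submodel of the unrestricted problem inside $\mathcal N$. For (b), finitely many blocks produce a dense set of scores. The model is therefore locally just identified in the sense of Chen and Santos (2018).

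The theorem covers every way of averaging the SEM and saturated estimators. It also shows what an apparent gain costs. An asymptotically linear estimator with variance below $V$ has an influence function different from that of $\hat\tau_{\rm Sat}$. Because the scores are dense, Le Cam's third lemma gives local sequences in $\mathcal N$ along which its standardized bias is as large as we please. Its Wald interval can therefore have arbitrarily low coverage while the one-factor assumption is exactly true.

### 2.5 Testing the Treatment Effect

Monotonicity does determine the sign of the effect. Consider $H_0:\tau_1\le0$ and the following test.

1. Set aside a prespecified pilot group of $o(n)$ participants. Use it to fit a score $\hat\eta(y)$ that is nondecreasing in each coordinate, such as the factor score of a working SEM with nonnegative loadings.
2. Among the other participants, compute the upper-tail permutation $p$-value of $\sum_iA_i\hat\eta(Y_i)$, permuting the $A_i$.
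3. Among the same participants, compute the upper-tail permutation $p$-value of $\sum_iY_{i,1}Y_{i,2}$, permuting the $Y_{i,1}$.
4. Reject $H_0$ if both $p$-values are at most $\alpha$.

This is an intersection–union test (Berger, 1982) built from a global score test in the style of O'Brien (1984).

**Theorem 2.4 (Exact Level and Optimal Power).** *Suppose (1) holds, each $p_j(\cdot\mid t)$ is stochastically nondecreasing in $t$, and $Y_1$ is integrable in both arms.*

*(a) The test has level at most $\alpha$ under $H_0$ for every $n$.*

*(b) Fix $p$. At $\gamma=0$, suppose $Y_1,Y_2$ have finite variances and positive covariance, and put $\eta^*(y)=E(\eta\mid Y=y)$ and $R^2={\rm Var}\{\eta^*(Y)\}$. Suppose that, at $\gamma=0$, $\hat\eta\to\eta^*$ in $L^2(Q_0)$ in probability. Then under $\gamma_n=z/\sqrt{n\pi_0\pi_1}$, $z>0$, the power converges to*
$$\Phi\{zR-\Phi^{-1}(1-\alpha)\}.$$
*No test has greater limiting power, even if its level is required to hold only at $\gamma=0$ for the shifted measurement models $p(\cdot\mid t+c)$, $c\in\mathbb R$.*

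In an SEM, the shift $c$ only changes the intercepts. The limit in (b) is therefore the power envelope of the parametric model. For Gaussian endpoints, $\eta^*(y)=\lambda^T\Sigma^{-1}(y-\nu)$ and $R^2=\lambda^T\Sigma^{-1}\lambda$. The working SEM affects the power of the test but not its validity.

## 3 Implications for Tobacco Regulatory Science Research

Wolf et al. (2025) analyzed a probit abstinence endpoint together with two Gaussian log-biomarkers. Theorem 2.3(b) applies at any such SEM with nonzero loadings and latent effect. Suppose the investigators are certain that the intervention acts through a single dimension of smoking behavior, but are slightly uncertain about how the endpoints measure it. Their efficiency bound is then the variance of the difference in sample proportions. In large samples, the reduction in standard error rests on the parametric measurement equations.

The biomarkers can still help establish that abstinence increased. For a sense of scale, consider the Gaussian simulation design in that paper with $n=250$, equal arms, $\gamma=0.5$ and $\lambda=(0.5,0.7,0.6)^T$, where each endpoint has unit variance. Here $z=3.95$ and $R=0.81$. At one-sided level $0.025$, the limiting formula in Theorem 2.4 gives 89% power. For the difference in means, $R$ is replaced by ${\rm Cor}(Y_1,\eta)=0.5$, which gives 51%. These figures evaluate the formula and are not simulation results.

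## 4 Discussion

We separated the assumption of a common latent cause from the assumptions about its measurement. The common cause, together with monotonicity, supports the entire local power gain of the SEM. It supports none of the reduction in asymptotic variance at a nonzero effect.

Theorem 2.1 also bears on model checking. For bounded endpoints, no valid test of the smooth monotone one-factor model has power above its level against sufficiently close smooth alternatives, because those alternatives belong to the model. Tetrad and proportionality tests examine a common cause jointly with its assumed functional form. Near a smooth monotone model they cannot separate the two. Inequality constraints, such as conditional association, remain available for larger departures.

Our construction draws on older ideas. Correcting an error with the average of small, rapid oscillations goes back to Nash (1954). The signs we use come from Prouhet's partition of the integers (Wright, 1959). Related phenomena in inverse problems include the untestability of completeness (Canay, Santos and Shaikh, 2013) and its genericity (Andrews, 2017).

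The results have limitations. The constants $\delta$ and $C$ depend on $P$, $p$ and the neighborhood, and we have not optimized them. The risk bound is informative when $n\gamma^2$ is large, and it does not exclude gains in estimation when $n\gamma^2$ is bounded or when the number of endpoints grows. For uncensored Gaussian endpoints, our efficiency result is asymptotic. Finally, the test in Section 2.5 still requires treatment to act through the latent variable.

Analysts who report a smaller standard error from a joint model should defend its measurement equations. Those who wish to show that a treatment improves the primary endpoint can rely on qualitative assumptions with no first-order loss of power.

## A Oscillating Perturbations of the Measurement Model

### A.1 Profiles

**Lemma A.1.** *For integers $d,M\ge1$ there are $w_1,\ldots,w_d\in C_c^\infty(0,1)$ with the following properties, where $w_U=\prod_{j\in U}w_j$.*

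*(i) The full product $w_1\cdots w_d$ is nonnegative and has integral one.*

*(ii) For every nonempty proper subset $U$, we have $\int|w_U|\le1$ and $\int u^qw_U(u)\,du=0$ for $0\le q<M$.*

*Proof.* Choose $v\in C_c^\infty(0,1)$ with $v\ge0$ and $\int v^d=1$. For $d=1$, take $w_1=v$.

Otherwise, let $\mathcal G=\{g\in\{\pm1\}^d:\prod_jg_j=1\}$, and list its $D=2^{d-1}$ elements as $g^{(0)},\ldots,g^{(D-1)}$. Put $N=D^M$. For $0\le i<N$ with base-$D$ digits $i_0,\ldots,i_{M-1}$, let $g(i)$ be the coordinatewise product $\prod_rg^{(i_r)}$. Define
$$w_j(u)=\sum_{i=0}^{N-1}g_j(i)\,v(Nu-i).$$
The summands have disjoint supports, so the full product is $\sum_iv(Nu-i)^d$. This proves (i). Hölder's inequality then gives $\int|w_U|\le1$.

For nonempty proper $U$, the map $\chi(g)=\prod_{j\in U}g_j$ is a nontrivial character of $\mathcal G$, so it sums to zero over $\mathcal G$. The $q$th moment of $w_U$ has the form $\sum_i\chi\{g(i)\}f(i)$, where $f$ is a polynomial of degree at most $q$. Expand $f$ in the digits of $i$. If $q<M$, each monomial omits some digit, and summing over that digit gives zero. ∎

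### A.2 Blocks

A *block* consists of:

- a nonempty set $S\subset\{1,\ldots,P\}$;
- smooth functions $e_j(y,t)$, $j\in S$, with $\int e_j(y,t)\,d\mu_j(y)=0$;
- an interval $I=[x,x+h]\subset J$, an order $M$, and a coefficient $c$ with $|c|\le h$.

Index the profiles of Lemma A.1, with $d=|S|$, by $j\in S$. Put $\omega_j=|c/h|^{1/|S|}$, and multiply the first of these by the sign of $c$. Then $\prod_{j\in S}\omega_j=c/h$, and each $\omega_j$ is continuous in $c$. For $t\in I$ and $j\in S$, set
$$p'_j(y\mid t)=p_j(y\mid t)+\omega_j\,w_j\!\left(\frac{t-x}{h}\right)e_j(y,t).\tag{A.1}$$
Leave the other $p_j$ unchanged. Each $p'_j$ integrates to one.

For a smooth weight $\xi$ and nonempty $U\subset S$, define the following function of $y$:
$$H_U(t)=\xi(t)\prod_{j\in U}e_j(y_j,t)\prod_{j\notin U}p_j(y_j\mid t).$$
The next lemma holds in any norm satisfying Minkowski's integral inequality, as do all norms used below.

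**Lemma A.2.** *For any $b\in J$,*
$$\int_I\Big(\prod_jp'_j-\prod_jp_j\Big)\xi\,dt=c\,H_S(b)+R'+R'',$$
*where*
$$\|R'\|\le|c|\,\max_{t\in I}|t-b|\,\sup_{J}\|\partial_tH_S\|,\qquad \|R''\|\le2^Ph^{M+1}\max_U\sup_J\|\partial_t^MH_U\|.$$

*Proof.* Expand the product. The term with $U=S$ is $c\int_0^1w_S(u)H_S(x+hu)\,du$. Since $w_S$ is a probability density, this term is $cH_S(b)+R'$ with the stated bound.

Each other term is $h(\prod_{j\in U}\omega_j)\int_0^1w_U(u)H_U(x+hu)\,du$, and $|\omega_j|\le1$. By Lemma A.1(ii), we may subtract the Taylor polynomial of $H_U$ of degree $M-1$ at $x$. The integral form of the remainder gives the bound on $R''$. ∎

The effects of blocks on intervals with disjoint interiors add.

### A.3 Controlling Both Arms

Let $\xi_0(t)=\phi(t)$ and $\xi_1(t)=-\int_0^1\phi'(t-u\gamma)\,du$, so that $\phi(t-\gamma)=\xi_0(t)+\gamma\xi_1(t)$. Define
$$T_a=\int\Big(\prod_jp'_j-\prod_jp_j\Big)\xi_a\,dt .$$
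Then
$$Q'_0-Q_0=T_0,\qquad Q'_1-Q_1=T_0+\gamma T_1.\tag{A.2}$$
The matrix $\{\xi_a(b)\}_{a,b\in\{0,1\}}$ has determinant $\phi(0)\phi(1)e^{-\gamma^2/2}(e^\gamma-1)/\gamma>0$, interpreted by continuity at $\gamma=0$. Its inverse $(\zeta_{ba})$ is therefore bounded for $|\gamma|\le\Gamma$.

## B Proof of Theorem 2.1

By (A.2), it suffices to solve $T_a=F_a$ for $a=0,1$. Rescale each $\mu_j$ to have total mass one. Put
$$m=P(5k+3)+5,\qquad m_0=2Pm .$$
Constants below do not depend on $\gamma$, $F_a$, the block coefficients, or the scale $\ell$ introduced in Step 2.

**Step 1: Bases and norms.** Choose an orthonormal basis $e_{j,0}=1,e_{j,1},\ldots$ of $L^2(\mu_j)$ as follows. Begin with a basis of the functions that are constant on pieces. Continue with the Legendre polynomials of positive degree on the interval pieces, ordered by degree.

For a multi-index $\kappa$, write
$$e_\kappa=\prod_je_{j,\kappa_j}(y_j),\qquad\langle\kappa\rangle=\prod_j(1+\kappa_j),\qquad |F|_r=\sup_\kappa\langle\kappa\rangle^r\Big|\int Fe_\kappa\,d\mu\Big|.$$
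The norm $|\cdot|_r$ is multiplicative on products of functions of different variables. Also $|e_\kappa|_r=\langle\kappa\rangle^r$ and $\sum_\kappa\langle\kappa\rangle^{-2}<2^P$. We use two standard estimates:
$$\|e_{j,i}\|_{C^q}\le C_q(1+i)^{2q+1},\qquad |F|_r\le C_r\|F\|_{C^{2Pr}}.\tag{B.1}$$
The first follows from Markov's polynomial inequality. The second follows by applying the self-adjoint Legendre operator $r$ times in each variable.

Let $S(\kappa)=\{j:\kappa_j\ne0\}$. For $b\in\{0,1\}$, define
$$E_{b,\kappa}=\prod_{j\in S(\kappa)}e_{j,\kappa_j}(y_j)\prod_{j\notin S(\kappa)}p_j(y_j\mid b).$$
Let $L_{b,\kappa}$ be the tensor product of the one-variable functionals
$$f\mapsto\int f\quad(\kappa_j=0),\qquad f\mapsto\int fe_{j,\kappa_j}-\int p_j(\cdot\mid b)e_{j,\kappa_j}\int f\quad(\kappa_j\ge1).$$
Then $L_{b,\kappa}E_{b,\kappa'}=1\{\kappa=\kappa'\}$. For each $b$, these functionals are a triangular transformation of the coefficients in the basis $(e_\kappa)$, so they separate points of $L^2(\mu)$. Expanding the tensor product, and applying (B.1) to $p_j(\cdot\mid b)$, gives
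$$|L_{b,\kappa}F|\le C_r\langle\kappa\rangle^{-r}|F|_r.\tag{B.2}$$

**Step 2: One block for each $b$ and each $\kappa\ne0$.** Let $0<\ell\le2^{-P-1}$ and $h_\kappa=\ell\langle\kappa\rangle^{-5}$. Enumerate the nonzero multi-indices as $\kappa^1,\kappa^2,\ldots$, with $\langle\kappa^i\rangle$ nondecreasing. Set
$$I_{b,\kappa^i}=b+\Big[\sum_{r>i}h_{\kappa^r},\ \sum_{r\ge i}h_{\kappa^r}\Big].$$
These intervals lie in $J$ and have disjoint interiors. Every point of $I_{b,\kappa}$ is within $2^P\ell\langle\kappa\rangle^{-3}$ of $b$.

Choose a nondecreasing sequence $\Lambda(M)\to\infty$, with $\Lambda(M)\ge1$, that bounds both of the following:

- the $C^M$ norms of the profiles of order $M$, for all $d\le P$;
- $\big|\partial_t^q\{\xi_a(t)\prod_{j\notin U}p_j(\cdot\mid t)\}\big|_M$, for all $q\le M$, $t\in J$, $|\gamma|\le\Gamma$, $a$ and $U$.

Let $M_\kappa$ be the largest $M\ge m$ with $\Lambda(M)\le\Lambda(m)\langle\kappa\rangle$. Then $M_\kappa\to\infty$ as $\langle\kappa\rangle\to\infty$.

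Consider coefficient arrays in
$$\mathcal K=\{c:\ |c_{b,\kappa}|\le\ell^m\langle\kappa\rangle^{-m}\text{ for all }b\text{ and }\kappa\neq0\}.$$
This set is convex and is compact in the product topology. For $c\in\mathcal K$, place on $I_{b,\kappa}$ the block with $S=S(\kappa)$, $e_j=e_{j,\kappa_j}$, order $M_\kappa$ and coefficient $c_{b,\kappa}$. Note that $|c_{b,\kappa}|\le h_\kappa$.

**Step 3: The perturbation is admissible.** For $q\le M_\kappa$, (A.1) and (B.1) bound the $C^q$ norm of the perturbation in block $(b,\kappa)$ by
$$C_q\,|c_{b,\kappa}/h_\kappa|^{1/P}\,\ell^{-q}\,\langle\kappa\rangle^{5q+2}.\tag{B.3}$$
Since $|c_{b,\kappa}/h_\kappa|\le\ell^{m-1}\langle\kappa\rangle^{5-m}$, our choice of $m$ makes this at most $C\ell\langle\kappa\rangle^{-1}$ when $q=k$. The supports are disjoint, so the sum of the perturbations converges in $C^k$ and has norm at most $C\ell$.

Positivity and the monotonicity condition are open conditions in $C^2$ on the compact set $\mathcal Y_j\times J$. For small $\ell$ they therefore hold for $p'$, and $\|p'_j-p_j\|_{C^k}\le\varepsilon$.

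**Step 4: An exact solution.** By Lemma A.2,
$$T_a=\sum_{b=0}^1\xi_a(b)G_b(c)+R_a(c),\qquad G_b(c)=\sum_{\kappa\ne0}c_{b,\kappa}E_{b,\kappa},$$
where $R_a(c)$ is the sum of the block errors. The series for $G_b$ converges in $L^2(\mu)$. The errors of block $(b,\kappa)$ satisfy
$$|R'|_r\le C_r\,\ell\,|c_{b,\kappa}|\langle\kappa\rangle^{r-3}\quad\text{for all }r,\tag{B.4}$$
$$|R''|_r\le2^Ph_\kappa^{M_\kappa+1}\Lambda(M_\kappa)\langle\kappa\rangle^r\le C\ell^{m+1}\langle\kappa\rangle^{-3}\quad\text{for }r\le M_\kappa.\tag{B.5}$$
Taking $r=m$ and summing gives $|R_a(c)|_m\le C\ell^{m+1}$.

This series converges uniformly on $\mathcal K$, and each term depends continuously on a single coefficient. Hence $R_a$ is continuous on $\mathcal K$. Also $\int R_a(c)\,d\mu=0$, because $T_a$ and $G_b$ have integral zero.

Define
$$\Psi(c)_{b,\kappa}=L_{b,\kappa}\Big[\sum_a\zeta_{ba}\{F_a-R_a(c)\}\Big].$$
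By (B.1) and (B.2),
$$|\Psi(c)_{b,\kappa}|\le C(\delta+\ell^{m+1})\langle\kappa\rangle^{-m}.$$
Fix $\ell$ small enough for Step 3 and with $C\ell\le1/2$, and then take $\delta=\ell^m/(2C)$. Now $\Psi$ maps $\mathcal K$ continuously into itself.

By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $c=\Psi(c)$. Then $G_b(c)$ and $\sum_a\zeta_{ba}\{F_a-R_a(c)\}$ agree under every $L_{b,\kappa}$ with $\kappa\ne0$. Both vanish under $L_{b,0}$, so they are equal. It follows that $T_a=F_a$ almost everywhere, and hence everywhere by continuity.

**Step 5: Smoothness.** Suppose the fixed point satisfies $|c_{b,\kappa}|=O(\langle\kappa\rangle^{-r})$, as it does for $r=m$.

By (B.4), the errors $R'$ are summable in $|\cdot|_{r+1}$. So are the errors $R''$, because (B.5) applies to all but finitely many blocks and each remaining error is smooth. Since $F_a$ is smooth, the identity $c=\Psi(c)$ and (B.2) give $|c_{b,\kappa}|=O(\langle\kappa\rangle^{-r-1})$.

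By induction, the coefficients decay faster than every power of $\langle\kappa\rangle$. By (B.3), the sum of the perturbations converges in every $C^q$. Thus $p'$ is smooth and belongs to $\mathcal N$. ∎

## C Proof of Theorem 2.2

Change the signs of the endpoints so that each $u_j(t)=E(Y_j\mid\eta=t)$ is nondecreasing. Write $\Sigma=(\sigma_{ij})$. For $i\neq j$, the entry $\sigma_{ij}$ is the covariance of two nondecreasing functions of $\eta$. It is nonzero by assumption, so it is positive.

Let $B$ be a set of indices not containing $i$. By conditional independence, for almost every $y$,
$$E\{u_i(\eta)\mid A=a,Y_B=y\}=\Sigma_{iB}\Sigma_{BB}^{-1}y+{\rm const}_a,\qquad {\rm Var}\{u_i(\eta)\mid A=a,Y_B=y\}\le\sigma_{ii}.\tag{C.1}$$
By Chebyshev's inequality, $u_i(\eta)$ is within $2\sqrt{\sigma_{ii}}$ of this mean with conditional probability at least $3/4$.

**The covariance.** Take distinct $i,j,k,l$ and $B=\{k,l\}$. Suppose $\sigma_{ik}\sigma_{jl}\ne\sigma_{il}\sigma_{jk}$. Then the pair of means in (C.1) for $i$ and $j$ is an invertible affine function of $y$.

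Choose $y$ so that the first mean exceeds $u_i(0)+2\sqrt{\sigma_{ii}}$ and the second is below $u_j(0)-2\sqrt{\sigma_{jj}}$. With conditional probability at least $1/2$, both $u_i(\eta)>u_i(0)$ and $u_j(\eta)<u_j(0)$. This contradicts monotonicity, so all tetrads vanish.

It follows that $\lambda_i=(\sigma_{ij}\sigma_{ik}/\sigma_{jk})^{1/2}$ does not depend on the choice of distinct $j,k\neq i$. This is immediate when $P=3$. Moreover, $\sigma_{ij}=\lambda_i\lambda_j$ for $i\ne j$. Given $A$ and $Y_i$, the covariance of $Y_j$ and $Y_k$ equals that of $u_j(\eta)$ and $u_k(\eta)$, so it is nonnegative. Hence $\sigma_{jk}\ge\sigma_{ij}\sigma_{ik}/\sigma_{ii}$, which gives $\theta_i=\sigma_{ii}-\lambda_i^2\ge0$.

**The treatment effects.** Take distinct $i,j,k$ and $B=\{j,k\}$. Put $f=\Sigma_{BB}^{-1}\Sigma_{Bi}\neq0$ and $g=\Sigma_{BB}^{-1}\beta_B$. The means in (C.1) are unbounded in both directions, so $u_i$ is too. Every set $\{t:|u_i(t)|\le K\}$ is therefore bounded.

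The ratio of the control and treated densities of $Y_B$ can be computed in two ways, giving
$$\exp(-g^Ty+{\rm const})=E\{\phi(\eta)/\phi(\eta-\gamma)\mid A=1,Y_B=y\}\quad\text{for almost every }y.$$
On the strip $|f^Ty|\le1$, (C.1) places $\eta$ in a fixed bounded set with conditional probability at least $3/4$. The right side is thus bounded away from zero on the strip. This is possible only if $g$ is a multiple of $f$.

Hence $\beta_B$ is proportional to $\Sigma_{Bi}=\lambda_i\lambda_B$. As $B$ was any pair, $\beta$ is proportional to $\lambda$. ∎

## D Proof of Theorem 2.3

### D.1 Bounded Endpoints

Write $E_a$ for expectation under $Q_a$. Define
$$\psi_1=\frac{y_1-E_1Y_1}{\pi_1},\qquad\psi_0=-\frac{y_1-E_0Y_1}{\pi_0},\qquad Q_a^s=Q_a(1+s\psi_a).$$
The functions $Q_a\psi_a$ have integral zero, and their $C^{m_0}$ norms are bounded uniformly for $|\gamma|\le\Gamma$. Apply Theorem 2.1 with
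$$F_0=sQ_0\psi_0,\qquad F_1=s(Q_1\psi_1-Q_0\psi_0)/\gamma .$$
For a constant $c_0>0$ and all $|s|\le c_0|\gamma|$, the pair $(Q_0^s,Q_1^s)$ is generated by a member of $\mathcal N$. Along this path,
$$\tau_1(s)=\tau_1+sV,\qquad\sum_an_aE_a\psi_a^2=nV.$$
Also, $V$ is bounded away from zero uniformly for $|\gamma|\le\Gamma$.

If $\hat\tau$ is unbiased on $\mathcal N$, the Cauchy–Schwarz inequality applied to the likelihood ratio gives
$${\rm Var}_p(\hat\tau)\ge\frac{s^2V^2}{\prod_a(1+s^2E_a\psi_a^2)^{n_a}-1}.$$
The right side tends to $V/n$ as $s\to0$.

For the risk bound, let $r=c_1\min(|\gamma|,n^{-1/4})$, where $c_1\le c_0$ is small enough that $r|\psi_a|\le1/2$. Give $s$ the cosine-squared prior on $[-r,r]$, whose Fisher information is less than $10/r^2$. The information in the data is
$$I(s)=\sum_an_aE_a\{\psi_a^2/(1+s\psi_a)\}.$$
By symmetry, its prior average is at most $nV(1+Cr^2)$.

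The van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error from below by the squared average of $\tau_1'(s)$, divided by the sum of these two informations. The Bayes risk is therefore at least
$$\frac{V^2}{nV(1+Cr^2)+10/r^2}\ \ge\ \frac Vn\Big(1-\frac C{\sqrt n}-\frac C{n\gamma^2}\Big).$$
The variance of $\hat\tau_{\rm Sat}$ is concave in $s$, so its prior average is at most $V/n$. The supremum of the ratio of risks is at least the ratio of their averages. This proves (a).

### D.2 Gaussian and Probit Endpoints

We use the norm $\|F\|^2=\int F^2(Q_0^{-1}+Q_1^{-1})\,d\mu$. Let $\mathcal D$ be the span of the products $\prod_jf_j(y_j)$, where $f_j\in C_c^\infty(\mathbb R)$ for a Gaussian endpoint and $f_j$ is arbitrary for a categorical one. Let $\mathcal D_0$ be the subspace with integral zero. In the blocks, take
$$e_j(y,t)=f_j(y)-p_j(y\mid t)\int f_j\,d\mu_j .$$

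We first check that the norms in Lemma A.2 are finite. Put $W(y,t)=\prod_jp_j(y_j\mid t)$. For $t\in[0,3]$,
$$|\partial_t^qp_j|\le C_q(1+|y|)^qp_j,$$
and $f_j/p_j$ is bounded. Hence $|\partial_t^qH_U|\le C_q(1+|y|)^qW$.

Since $|\partial_t\log W|\le C(1+|y|)$, integrating over an interval of length $1/(1+|y|)$ gives $W(y,t)\le C(1+|y|)Q_a(y)$ for $t\in J$. Consequently,
$$\sup_J\|\partial_t^qH_U\|^2\le C_q\sup_J\int(1+|y|)^{2q+1}W\,d\mu<\infty .$$

Now fix $F_0,F_1\in\mathcal D_0$, and put $G_b=\sum_a\zeta_{ba}F_a$. In each product making up $G_b$, substitute $f_j=e_j(\cdot,b)+p_j(\cdot\mid b)\int f_j$ and expand. The terms containing no $e_j$ sum to $W(\cdot,b)\int G_b=0$. Thus $G_b$ is a finite sum of terms
$$c\prod_{j\in S}e_j(y_j,b)\prod_{j\notin S}p_j(y_j\mid b),\qquad S\ne\emptyset.$$

For small $s\ne0$, put $\ell=|s|^{1/m}$, with $m$ as in Appendix B. Give each term its own block, with coefficient $sc$, order $m$, and an interval of length $\ell$ within $O(\ell)$ of $b$. Lemma A.2 gives
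$$\|T_a-sF_a\|=O(|s|\ell+\ell^{m+1})=o(|s|).$$
Both $p'_j-p_j$ and $p'_j/p_j-1$ have $C^k$ norm $O(\ell^{(m-1)/P-k})$, which tends to zero. For a Gaussian endpoint, $\partial_y\partial_t\log p_j=\lambda_j/\theta_j$ is a positive constant. Hence $p'\in\mathcal N$ for small $s$, for both Gaussian and categorical endpoints.

Because $\gamma\ne0$, the pair $(F_0,F_0+\gamma F_1)$ ranges over all of $\mathcal D_0^2$. By (A.2), for any $D_0,D_1\in\mathcal D_0$ there is a path in $\mathcal N$ with
$$Q_a^s/Q_a=1+s\psi_a+o(s)\ \text{ in }L^2(Q_a),\qquad\psi_a=D_a/Q_a .$$
Such a path is differentiable in quadratic mean with scores $\psi_a$. Along it, $\tau_1$ has derivative $E_1(Y_1\psi_1)-E_0(Y_1\psi_0)$.

The convolution and local asymptotic minimax theorems (van der Vaart, 1998, Chapters 8 and 25) bound the asymptotic variance of a regular estimator, and the local minimax risk of any estimator, from below by
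$$\frac{\{E_1(Y_1\psi_1)-E_0(Y_1\psi_0)\}^2}{\pi_0E_0\psi_0^2+\pi_1E_1\psi_1^2}.$$
The space $\mathcal D$ is dense in $L^2(\mu/Q_a)$, on which integration against $\mu$ is a continuous functional. The available scores are therefore dense in the mean-zero subspace of $L^2(Q_a)$. The supremum of the displayed ratio is then $V$, and $\hat\tau_{\rm Sat}$ attains this bound. ∎

## E Proof of Theorem 2.4

**Level.** Condition on the pilot data.

Suppose first that $\gamma\le0$. Then $X_i=\hat\eta(Y_i)$ is stochastically no larger under treatment than under control. Couple the $X_i$ with independent, identically distributed variables $X_i^*$ so that $X_i=X_i^*$ for controls and $X_i\le X_i^*$ for treated participants.

Let $\mathcal T$ be the treated set. The first $p$-value is the fraction of sets $\mathcal T'$ of the same size for which
$$\sum_{\mathcal T'\setminus\mathcal T}X_i\ge\sum_{\mathcal T\setminus\mathcal T'}X_i .$$
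Lowering the treated values cannot decrease this fraction, as in Caughey et al. (2023). It is therefore at least the $p$-value computed from the $X_i^*$, which is valid by exchangeability.

Suppose next that $\gamma>0$. With $Z$ standard normal and $u_1(t)=E(Y_1\mid\eta=t)$, we have $\tau_1=E\{u_1(Z+\gamma)-u_1(Z)\}$. This is positive unless the nondecreasing function $u_1$ is constant.

Under $H_0$, the laws $p_1(\cdot\mid t)$ are thus stochastically ordered with equal means, so they coincide. The $Y_{i,1}$ are then identically distributed and independent of all other data. The second $p$-value is valid.

In either case, the probability that both $p$-values are at most $\alpha$ is at most $\alpha$.

**Power.** A shift in the mean of $\eta$ has score $\eta$. The observed law is therefore differentiable in quadratic mean with score $\eta^*(Y)$ and information $R^2$ (van der Vaart, 1998, Section 25.5). In particular, the laws under $\gamma_n$ are contiguous to those under $\gamma=0$. Here $R>0$, since ${\rm Cov}(Y_1,Y_2)>0$ implies ${\rm Cov}(Y_1,\eta)>0$.

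Work first at $\gamma=0$. The sample covariance of $Y_1$ and $Y_2$ converges to a positive number. Its permutation distribution has mean zero and variance $O_P(1/n)$. By Chebyshev's inequality, the second $p$-value tends to zero.

Let $Z_n$ be the difference in arm means of $\eta^*(Y)$, multiplied by $\sqrt{n\pi_0\pi_1}/R$. Replacing $\eta^*$ by $\hat\eta$ changes this statistic by a mean-zero term with variance $o_P(1)$. This holds both conditionally on the pilot data and under the permutation distribution.

For identically distributed observations with finite positive variance, the permutation distribution of the standardized difference in means converges in probability to $N(0,1)$ (Lehmann and Romano, 2005, Section 15.2). The first $p$-value is therefore $1-\Phi(Z_n)+o_P(1)$.

By contiguity, both conclusions also hold under $\gamma_n$. Le Cam's third lemma gives $Z_n\to N(zR,1)$ in distribution under $\gamma_n$, which proves the power formula.

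For optimality, compare the alternative with the null law in which both arms have latent mean $\pi_1\gamma_n$. This is model (1) with $\gamma=0$ and measurement model $p(\cdot\mid t+\pi_1\gamma_n)$. By local asymptotic normality, the log likelihood ratio is asymptotically normal with variance
$$(n_0\pi_1^2+n_1\pi_0^2)\gamma_n^2R^2=z^2R^2 .$$
The Neyman–Pearson lemma bounds the limiting power of any level-$\alpha$ test by $\Phi\{zR-\Phi^{-1}(1-\alpha)\}$. ∎
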